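\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{reduction}[thm]{Reduction}

\numberwithin{equation}{section}

\newcommand{\UD}{\operatorname{UD}}
\newcommand{\PGLn}{{\operatorname{PGL}_n}}
\newcommand{\Mn}{{\operatorname{M}_n}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wed}[1]{{\textstyle\bigwedge^2}{#1}}

\begin{document}

\title[Parameter reduction by a change of variables]{Parameter reduction
in division algebras of odd degree by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{16K20, 16R30, 14E08}
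\keywords{universal division algebra, generic matrices, essential dimension,
rational extension, Galois descent}

\begin{abstract}
Let $n \geq 5$ be odd. Lorenz and Reichstein proved that the universal
division algebra of degree $n$ descends to a field $F$ of transcendence degree
$\frac{1}{2}(n-1)(n-2)$, and that its center is a rational extension of $F$.

We derive both assertions, over any base field, from a single explicit change
of variables followed by Galois descent. The proof uses no lattice theory,
cohomology or algebraic group actions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an arbitrary base field $k$. Two generic $n \times n$-matrices
over $k$ generate a division algebra of degree $n$, the universal division
algebra $\UD(n)$; see \cite[Section II.1]{procesi}
or~\cite[Section 3.2]{rowen-pi}. Its center will be called $Z(n)$. Let $d(n)$
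be the least transcendence degree over $k$ of a subfield $F \subseteq Z(n)$
such that $\UD(n) \simeq D \otimes_F Z(n)$ for some $F$-algebra $D$. For $k$
algebraically closed of characteristic zero, this number is the essential
dimension $\ed(\PGLn)$; see~\cite[Lemma 9.2]{reichstein}.

The first estimates for $d(n)$ were
\begin{gather*}
d(n) \leq n^2 \quad \text{(Procesi \cite[Thm.~2.1]{procesi})} \, , \\
d(n) \leq \tfrac{1}{2}(n-1)(n-2) + n \quad \text{for odd $n$} \quad
\text{(Rowen \cite{rowen-brauer})} \, .
\end{gather*}
Lorenz and Reichstein \cite[Theorem 1.1]{lr} removed the summand $n$ from
Rowen's bound by proving the following theorem, for $k$ algebraically closed of
characteristic zero. The purpose of this note is to give a short proof of it.

\begin{thm} \label{thm1}
For every odd $n \geq 5$, the algebra $\UD(n)$ has a division subalgebra $D$
of degree $n$, with center $F \subseteq Z(n)$, for which the following hold:
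\begin{enumerate}
\item[(a)] $\UD(n) = D \otimes_F Z(n)$,
\item[(b)] $\trdeg_k(F) = \frac{1}{2}(n-1)(n-2)$,
\item[(c)] $Z(n)$ is purely transcendental over $F$.
\end{enumerate}
Consequently, $d(n) \leq \frac{1}{2}(n-1)(n-2)$.
\end{thm}

Our field $F$ is the one found in \cite{lr}, namely
$k(\wed{A_{n-1}})^{\Sym_n}$, where $\Sym_n$ is the symmetric group and
$A_{n-1}$ is its root lattice; see Remark~\ref{rem.lattice}. Part (c) has
recently served as an ingredient in Belmans' proof that $Z(5)$ is rational
over $k$; see~\cite[Proposition 1]{belmans}.

The argument in \cite{lr} passes from algebras to $\PGLn$-varieties and from
there to $\Sym_n$-lattices. Part (a) then comes from a computation of
$\operatorname{Ext}$ groups. That computation and part (c) both depend on a
theorem of Lemire and Lorenz \cite[Section 3.5]{ll}, according to which the
symmetric square of $A_{n-1}$ is stably permutation for odd $n$. The expanded
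version of \cite{lr} by Lorenz, Reichstein, Rowen and Saltman
\cite[Proposition 4.1]{lrrs} allows any base field and works with crossed
products and Brauer factor sets in place of varieties. It remains
lattice-theoretic, and it treats (a) and (c) as separate assertions.

We will instead write down one system of coordinates
(Proposition~\ref{prop.main}) from which all three parts can be read off.
The construction starts from Rowen's normalization of Brauer factor sets in odd
degree \cite[Theorem 4]{rowen-brauer}. The formula for the elements $u_{ij}$
in~\eqref{e.u} is the one used by Belmans and Van den Bergh
\cite[Lemma 2]{bv} in their direct proof of that normalization, and we claim
no novelty for it or for its use in part (a). What we add is the change of
variables~\eqref{e.w}, which yields (c) as well. Its shape was suggested by the
theorem of Lemire and Lorenz, but the proof does not use that theorem.

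Section~\ref{sect2} recalls two classical facts: Speiser's lemma, and the
description of $Z(n)$ due to Procesi and Formanek, which we prove for the
reader's convenience. Theorem~\ref{thm1} is proved in Section~\ref{sect3}.

\section{Preliminaries}
\label{sect2}

\subsection{Galois descent}
We will use Speiser's lemma in the following form; see
\cite[Lemma 2.3.8]{gs}.

\begin{lem} \label{lem.speiser}
Let a finite group $\cG$ act faithfully on a field $E$ and semilinearly on an
$E$-vector space $V$. Then every $E^{\cG}$-basis of $V^{\cG}$ is an $E$-basis
of $V$.
\end{lem}

\subsection{The center of $\UD(n)$}
After diagonalizing the first generic matrix, we may regard $\UD(n)$ as the
division subalgebra of $\Mn(\Omega)$ generated by
\[ X = \sum_i x_i e_{ii} \qquad \text{and} \qquad
   Y = \sum_{i,j} y_{ij} e_{ij} \, . \]
Here the $e_{ij}$ are the matrix units and $\Omega = k(x_i, y_{ij})$ is a
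rational function field in $n^2 + n$ variables. Only scalars commute with both
$X$ and $Y$. Hence $Z(n) \subseteq \Omega$ and
$\UD(n) \otimes_{Z(n)} \Omega = \Mn(\Omega)$, so the characteristic polynomial
of any element of $\UD(n)$ has coefficients in $Z(n)$.

The group $\Sym_n$ acts on $\Omega$ and on $\Mn(\Omega)$ by permuting the
subscripts of $x_i$, $y_{ij}$ and $e_{ij}$. This action fixes $X$ and $Y$.

Let $\eps_1, \dots, \eps_n$ be the standard basis of $\bbZ^n$. Give $x_i$ the
\emph{weight} $0$ and $y_{ij}$ the weight $\eps_i - \eps_j$. Let
$K \subseteq \Omega$ be the field generated over $k$ by the Laurent monomials
of weight $0$. Clearing denominators, we see that
\begin{equation} \label{e.weights}
\text{Laurent monomials of distinct weights are linearly independent over $K$.}
\end{equation}
Since $y_{ii}$ and $y_{ij} y_{jl} / y_{il}$ lie in $K$, the space
\[ R = \bigoplus_{i,j} K \, y_{ij} e_{ij} \]
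is a $K$-subalgebra of $\Mn(\Omega)$. Both $K$ and $R$ are $\Sym_n$-stable,
and $\Sym_n$ acts faithfully on $K$ because $x_1, \dots, x_n \in K$.

\begin{prop}[Procesi, Formanek; cf.~{\cite[Theorem 3]{formanek}}]
\label{prop.pf}
$Z(n) = K^{\Sym_n}$ and $\UD(n) = R^{\Sym_n}$.
\end{prop}

\begin{proof}
The algebra $R$ contains $X$ and $Y$. Being finite-dimensional over $K$, it
also contains the inverse of each of its nonsingular matrices. Thus
$\UD(n) \subseteq R^{\Sym_n}$ and $Z(n) \subseteq K^{\Sym_n}$.

Let $Z' = Z(n)(x_1, \dots, x_n)$. This is the splitting field of the
characteristic polynomial of $X$, so $[Z' : Z(n)] \leq n!$. The $Z'$-span of
$\UD(n)$ is an algebra whose elements have traces in $Z'$. It contains each
$e_{ii}$, as a polynomial in $X$, and hence each
$y_{ij} e_{ij} = e_{ii} Y e_{jj}$. Taking traces of products, we find that
$Z'$ contains $y_{1i} y_{ij} y_{j1}$ and $y_{1j} y_{j1}$, and therefore their
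quotient $y_{1i} y_{ij} / y_{1j}$. A monomial of weight $0$ does not change
when every $y_{ij}$ is replaced by this quotient. So $K \subseteq Z'$, and
$[K : Z(n)] \leq n! = [K : K^{\Sym_n}]$. This proves the first equality. The
second follows, since $\dim_{Z(n)} R^{\Sym_n} = n^2$ by
Lemma~\ref{lem.speiser}.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
\label{sect3}

\subsection{Notations}
Write $n = 2m - 1$. Let $p_i = \prod_l y_{il}$ and $q_i = \prod_l y_{li}$ be
the products of the entries in the $i$th row and the $i$th column of $Y$, the
diagonal entry included. For all $i$, $j$, $l$ define
\begin{gather}
z_{ij} = \frac{y_{ij}}{y_{ji}} \, , \qquad
t_{ijl} = z_{ij} z_{jl} z_{li} \, , \qquad
u_{ij} = z_{ij}^m \, \frac{p_j}{p_i} \, , \label{e.u} \\
w_i = \frac{y_{11} + \dots + y_{nn}}{p_1 q_1 + \dots + p_n q_n} \; p_i q_i \, ,
\qquad
a_{ij} = \frac{y_{ij} \, w_j}{u_{ij}} \, . \label{e.w}
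\end{gather}
The denominator of $w_i$ is a sum of distinct monomials, so it is nonzero.
The group $\Sym_n$ acts on each of these families by permuting subscripts.

The monomials $z_{ij}$ and $p_i / p_j$ have weights $2(\eps_i - \eps_j)$ and
$n(\eps_i - \eps_j)$, respectively. As $2m - n = 1$, it follows that
\emph{$u_{ij}$ has the same weight as $y_{ij}$}. The monomials $t_{ijl}$ and
$p_i q_i$ have weight $0$. Thus $y_{ij} / u_{ij}$, $t_{ijl}$, $w_i$ and
$a_{ij}$ all belong to $K$.

We will need two computations. The first is immediate from
$z_{ji} = z_{ij}^{-1}$:
\begin{equation} \label{e.mult}
u_{ii} = 1 \, , \qquad u_{ij} u_{jl} = t_{ijl}^m \, u_{il} \, .
\end{equation}
For the second, use $u_{ji} = u_{ij}^{-1}$ and $\prod_l z_{il} = p_i / q_i$ to
obtain
\begin{equation} \label{e.sym}
\frac{a_{ji}}{a_{ij}}
= \frac{u_{ij}^2}{z_{ij}} \cdot \frac{p_i q_i}{p_j q_j}
= z_{ij}^n \cdot \frac{p_j}{q_j} \cdot \frac{q_i}{p_i}
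= \prod_{l=1}^n t_{ijl} \, .
\end{equation}

Finally, let $E = k(t_{ijl}) \subseteq K$. We have
$t_{ijl} = t_{1ij} t_{1jl} t_{1li}$ and $t_{1ji} = t_{1ij}^{-1}$, and
$t_{ijl} = 1$ whenever two subscripts coincide. So $E$ is already generated by
the $t_{1ij}$ with $1 < i < j$. A permutation that acts trivially on $E$ fixes
each monomial $t_{ijl}$, and therefore preserves every $3$-element subset of
$\{1, \dots, n\}$. Since $n \geq 4$, it must be the identity. Thus $\Sym_n$
acts faithfully on $E$.

\subsection{Reduction to a statement about coordinates}

\begin{reduction} \label{red}
It suffices to establish the next proposition.
\end{reduction}

\begin{prop} \label{prop.main}
The $n^2 + 1$ elements
\begin{equation} \label{e.list}
t_{1ij} \quad (1 < i < j) \, , \qquad
a_{ij} \quad (i < j) \, , \qquad
w_1, \dots, w_n \, , \qquad x_1, \dots, x_n
\end{equation}
are algebraically independent over $k$ and generate $K$.
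\end{prop}

To see that this is enough, set
\[ B = \bigoplus_{i,j} E \, u_{ij} e_{ij} \, , \qquad
   D = B^{\Sym_n} \, , \qquad F = E^{\Sym_n} \, . \]

\smallskip
(a) By \eqref{e.mult}, $B$ is an $\Sym_n$-stable $E$-subalgebra of $R$. Since
$y_{ij} / u_{ij} \in K^*$, the matrices $u_{ij} e_{ij}$ form a $K$-basis of
$R$. By Lemma~\ref{lem.speiser}, an $F$-basis of $D$ is an $E$-basis of $B$,
and hence a $K$-basis of $R$. Its $n^2$ elements lie in
$R^{\Sym_n} = \UD(n)$, so they form a $Z(n)$-basis of $\UD(n)$. In other words,
$\UD(n) = D \otimes_F Z(n)$. It follows that $D$ is a division algebra of
degree $n$ with center $F$.

\smallskip
(b) The field $E$ is finite over $F$, and it is generated by the
$\frac{1}{2}(n-1)(n-2)$ algebraically independent elements $t_{1ij}$.

\smallskip
(c) The remaining $r = \frac{1}{2}n(n+3)$ elements of~\eqref{e.list} are
algebraically independent over $E$ and generate $K$ over $E$. Their $E$-span
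$V$ is $\Sym_n$-stable, because $a_{ji} \in E \, a_{ij}$ by \eqref{e.sym}. We
now apply the usual ``no-name'' argument. By Lemma~\ref{lem.speiser}, $V$ has
an $E$-basis $s_1, \dots, s_r$ consisting of invariants. The $s_i$ arise from
the old variables by an invertible $E$-linear substitution, so they too are
algebraically independent over $E$, and $K = E(s_1, \dots, s_r)$. Taking
invariants, we obtain $Z(n) = K^{\Sym_n} = F(s_1, \dots, s_r)$.

\subsection{Proof of Proposition~\ref{prop.main}}
Let $K' \subseteq K$ be the field generated over $k$ by the
elements~\eqref{e.list}. It contains $E$ and so, by \eqref{e.sym}, every
$a_{ij}$ with $i \neq j$. We claim that
\begin{equation} \label{e.claim}
K'(u_{12}, \dots, u_{1n}) = \Omega \, .
\end{equation}
Indeed, the left hand side contains the $x_i$, and it contains, in turn,
\begin{itemize}
\item all $u_{ij} = t_{1ij}^m \, u_{1j} / u_{1i}$, by \eqref{e.mult};
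\item the off-diagonal entries $y_{ij} = a_{ij} u_{ij} / w_j$, and hence all
$z_{ij}$;
\item the ratios $p_j / p_i = u_{ij} / z_{ij}^m$, and hence, after removing the
off-diagonal factors, the ratios $y_{jj} / y_{ii}$;
\item the diagonal entries $y_{ii}$, because their ratios are known and their
sum is $w_1 + \dots + w_n$.
\end{itemize}
This proves \eqref{e.claim}. Thus $\Omega$, which has transcendence degree
$n^2 + n$, is generated by the $n^2 + 1$ elements \eqref{e.list} together with
$n - 1$ others. All of these must therefore be algebraically independent.

It remains to show that $K \subseteq K'$. Given $f \in K$, use \eqref{e.claim}
to write $f Q = P$, where $P, Q \in K'[u_{12}, \dots, u_{1n}]$ and $Q \neq 0$.
Distinct monomials in $u_{12}, \dots, u_{1n}$ have distinct weights, so by
\eqref{e.weights} we may compare coefficients. This gives $f \in K'$, and the
proofs of Proposition~\ref{prop.main} and Theorem~\ref{thm1} are complete.
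\qed

\begin{remark} \label{rem.lattice}
The rule $z_{ij} \mapsto \eps_i \wedge \eps_j$ identifies the multiplicative
group generated by the $z_{ij}$ with $\wed{\bbZ^n}$, compatibly with the
action of $\Sym_n$. It sends $t_{1ij}$ to
$(\eps_i - \eps_1) \wedge (\eps_j - \eps_1)$. For $1 < i < j$ these elements
form a basis of $\wed{A_{n-1}}$, where $A_{n-1} \subset \bbZ^n$ is the lattice
of vectors with coordinate sum zero. Hence $E \simeq k(\wed{A_{n-1}})$ and
$F \simeq k(\wed{A_{n-1}})^{\Sym_n}$, in agreement with \cite{lr} and
\cite{lrrs}.
\end{remark}

\end{document}
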